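# Optimal Bloom bounds for iterated commutators and their sparse forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a Calderón–Zygmund operator, and let $A=[\mu]_{A_p}$ and $B=[\lambda]_{A_p}$. We prove that the $m$-th order commutator of $T$ satisfies the Bloom inequality with constant
$$\big(AB\min(A,B)^{m-1}\big)^{\max(1,\frac1{p-1})},$$
and that this is optimal for all sizes of $A$ and $B$. This answers a question of Lerner, Lorist and Ombrosi. We also find the optimal $L^p(\mu)\to L^q(\lambda)$ constant outside the range $p<2<q$. The upper bounds come from a new estimate for sparse forms, valid in the full range of exponents.

## 1. Introduction

Fix $m\in\mathbb N$, $1<p,q<\infty$ and weights $\mu,\lambda$ on $\mathbb R^n$. Put
$$\kappa=\tfrac1p-\tfrac1q,\qquad \kappa_+=\max(\kappa,0),\qquad \nu^{m+\kappa}=\mu^{1/p}\lambda^{-1/q}.$$
Write $\langle h\rangle_Q$ for the average over a cube $Q$, and $\langle h\rangle_{\theta,Q}=\langle |h|^\theta\rangle_Q^{1/\theta}$. Let $M_\nu^\#b=\sup_Q1_Q\,\nu(Q)^{-1}\int_Q|b-\langle b\rangle_Q|$. As in [LLO], the symbol $b$ is measured by
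$$\|b\|_*=\begin{cases}\sup_Q\nu(Q)^{-1-\kappa/m}\int_Q|b-\langle b\rangle_Q|,&p\le q,\\ \|M^\#_\nu b\|_{L^t(\nu)},\quad t=m/|\kappa|,&q<p.\end{cases}$$
The iterated commutator is $T_b^mf(x)=T((b(x)-b)^mf)(x)$, for bounded, compactly supported $f$.

### Known results

Let $T$ be a Dini-continuous Calderón–Zygmund operator, $A=[\mu]_{A_p}$, $B=[\lambda]_{A_q}$ and $\gamma=\max(1,\frac1{p-1})$. Two-weight bounds of this type go back to Bloom [B]. For $p=q$, Lerner, Ombrosi and Rivera-Ríos [LOR1, LOR2] proved
$$\|T_b^m\|_{L^p(\mu)\to L^p(\lambda)}\lesssim (AB)^{\frac{m+1}2\gamma}\|b\|_*^m. \tag{1.1}$$
For $\mu=\lambda$ this is the sharp bound of Chung, Pereyra and Pérez [CPP].

Lerner, Lorist and Ombrosi [LLO] showed that neither exponent in (1.1) can be lowered if $m=1$. For $m\ge2$, using an idea of Li [Li], they obtained the alternative constant $A^{m/(p-1)}B^\gamma+A^\gamma B^m$. They deduced that one exponent can be lowered, at the expense of the other, if $p\notin[\frac{1+3m}{2m},\frac{1+3m}{m+1}]$. They left open the remaining $p$, which include $p=2$.

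For $m=1$ and $p\ne q$, the qualitative theory is in [HOS, HLS]. Hänninen, Lorist and Sinko [HLS] also gave quantitative bounds. Their constant for $q<p$ is $A^{\max(1,\frac1{p-1})}B^{\max(1,\frac1{q-1})}$.

The main estimate of [LLO] concerns the forms
$$\mathcal B_{r,s}(f,g)=\sum_{Q\in\mathcal S}\big\langle|b-b_Q|^mf\big\rangle_{r,Q}\langle g\rangle_{s',Q}|Q|,\qquad 1\le r<p,q<s\le\infty,$$
where $b_Q=\langle b\rangle_Q$ and $\mathcal S$ is an $\eta$-sparse dyadic family. Fix $\eta\le\frac12$. Let $\mathcal N$ be the least constant such that
$$\mathcal B_{r,s}(f,g)\le\mathcal N\|b\|_*^m\|f\|_{L^p(\mu)}\|g\|_{L^{q'}(\lambda^{1-q'})}$$
for all $\mathcal S,b,f,g$. For forms we write $A=[\mu]_{A_{p/r}}$ and $B=[\lambda]_{A_{q/r}}$. Theorem 5.1 of [LLO] gives two bounds, incomparable in general. Both have the shape
$$\mathcal N\lesssim A^{\frac x{p-r}}B^{\frac y{q-r}}\big(B[\lambda]_{\mathrm{RH}_{(s/q)'}}\big)^{\max\left(\frac1{q-r},\frac{s(1-\kappa/(rm))-1}{s-q}\right)}, \tag{1.2}$$
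with explicit exponents satisfying $x\ge1$, $y\ge0$ and $x+y\ge rm$. To my knowledge these are the best bounds available.

### New results

Let $\Psi(x,y)=x^{1-\kappa_+}\,y\,\min(x,y)^{m-1}$, and let $\mathcal H$ be the Hilbert transform.

**Theorem 1.** Let $m\ge1$ and $1<p,q<\infty$, excluding $p<2<q$. For $A,B\ge1$ put
$$\Phi(A,B)=\Psi\big(A^{\frac1{p-1}},B^{\frac1{q-1}}\big)+\Psi(B,A).$$

(a) If $[\mu]_{A_p}\le A$ and $[\lambda]_{A_q}\le B$, then every Dini-continuous Calderón–Zygmund operator satisfies
$$\|T_b^m\|_{L^p(\mu)\to L^q(\lambda)}\lesssim\Phi(A,B)\|b\|_*^m.$$

(b) For all $A,B\ge1$ there are $\mu,\lambda,b$ on $\mathbb R$ with $[\mu]_{A_p}\lesssim A$, $[\lambda]_{A_q}\lesssim B$, $0<\|b\|_*<\infty$ and
$$\|\mathcal H_b^m\|_{L^p(\mu)\to L^q(\lambda)}\gtrsim\Phi(A,B)\|b\|_*^m.$$

For $p=q$ the optimal constant is therefore
$$\Phi(A,B)\approx\big(AB\min(A,B)^{m-1}\big)^\gamma. \tag{1.3}$$
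This improves (1.1) by the factor $(\min(A,B)/\max(A,B))^{(m-1)\gamma/2}$. For example, if $p=2$ and $\mu=1$, the bound is linear in $[\lambda]_{A_2}$ for every $m$.

It follows from (1.3) that a bound $A^xB^y$ with $x,y\ge0$ holds **if and only if**
$$x\ge\gamma,\qquad y\ge\gamma,\qquad x+y\ge(m+1)\gamma.$$
So for every $m\ge2$ and every $p$, either exponent in (1.1) can be lowered to $\gamma$, the other becoming $m\gamma$. This answers the question in [LLO].

For the sparse forms, set
$$a_p=\tfrac1r-\tfrac1p,\qquad a_q=\tfrac1r-\tfrac1q=a_p+\kappa,\qquad c=\tfrac1q-\tfrac1s.$$
Define weights $\sigma,\tau,\omega$ by $\mu^{1/p}=\sigma^{-a_p}$ and $\lambda^{1/q}=\tau^{-a_q}=\omega^c$. Let
$$U=\sup_Q\langle\mu\rangle_Q^{1/p}\langle\sigma\rangle_Q^{a_p},\qquad V=\sup_Q\langle\tau\rangle_Q^{a_q}\langle\omega\rangle_Q^c,\qquad D=V^q.$$
Then $U^p=A$ and $B\le D\le B[\lambda]_{\mathrm{RH}_{(s/q)'}}$. Write $[w]=\sup_Qw(Q)^{-1}\int_QM(w1_Q)$ for the $A_\infty$ constant. Since $[w]\lesssim[w]_{A_\rho}$ for all $\rho>1$ [HP],
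$$[\sigma]\lesssim A^{\frac r{p-r}},\qquad[\tau]\lesssim B^{\frac r{q-r}},\qquad[\omega]\lesssim V^{1/c}. \tag{1.4}$$

**Convention.** If $rm>1$, then $b_Q=\langle b\rangle_Q$, as in [LLO]. In the single case $r=m=1$, we take $b_Q$ to be a minimiser of $\zeta\mapsto\int_Q|b-\zeta|^{1/2}$. Sparse domination of commutators of linear operators permits any choice of the constants $b_Q$; see Section 5 and [LL].

**Theorem 2.** Let $1\le r<p,q<s\le\infty$, $m\ge1$ and $U,V<\infty$. Then
$$\mathcal N\lesssim UV\min([\sigma],[\tau])^{m-\frac1r}\,\Gamma,$$
where
$$\Gamma=\begin{cases}[\sigma]^{1/p}\big([\tau]^{1/q}+[\omega]^{1/q'}\big),&q\le p,\\ [\sigma]^{1/q}[\tau]^{1/q}+\min\big([\sigma]^{1/q}[\omega]^{1/q'},\,[\sigma]^{1/p}[\omega]^{1/p'}\big),&p<q.\end{cases}$$
In particular, by (1.4),
$$\mathcal N\lesssim A^{\frac1{p-r}}\min\big(A^{\frac1{p-r}},B^{\frac1{q-r}}\big)^{rm-1}D^\delta,\qquad\delta=\max\big(\tfrac1{q-r},\tfrac{s(1-\kappa_+)-1}{s-q}\big). \tag{1.5}$$

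The right side of (1.5) is at most that of every bound of the shape (1.2). Thus one estimate improves both bounds of [LLO].

**Theorem 3.** Let $n=1$ and $rm>1$.

(a) Suppose $\frac1{q-r}\ge\frac{s-1}{s-q}$, and let $K,L\ge1$. For weights with $U\lesssim K^{a_p}$ and $V\lesssim L^{a_q}$, Theorem 2 gives
$$\mathcal N\lesssim K^{\frac1r-\kappa_+}L^{\frac1r}\min(K,L)^{m-\frac1r}.$$
This is attained, up to a constant, for all $K,L$.

(b) Let $p=q$ and $x,y\ge0$. Then $\mathcal N\lesssim A^xD^y$ holds for all weights if and only if $x\ge\frac1{p-r}$, $y\ge\delta$ and $x+y\ge\frac{rm}{p-r}+\delta$.

Section 5 also improves the bounds of [LLO] for rough operators. For $p<2<q$ we obtain the upper bound (5.1) plus its dual, but we do not claim that it is optimal for commutators.

The proof does not iterate weighted inequalities. We bound the power $rm$ of a sum over a chain of cubes by a weighted sum of powers. Numbering the chain from the bottom costs $[\sigma]^{rm-1}$, while numbering it from the top costs $[\tau]^{rm-1}$. We choose the cheaper option.

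## 2. Preliminaries

Implicit constants depend only on $n,m,p,q,r,s,\eta$ and the operator. In Sections 2–4 all cubes belong to one dyadic lattice.

A family $\mathcal S$ is $\eta$-sparse if there are disjoint sets $E_P\subset P$, $P\in\mathcal S$, with $|E_P|\ge\eta|P|$. Equivalently, $\sum_{P\in\mathcal S,P\subset R}|P|\le\eta^{-1}|R|$ for all $R$ [LN, Lemma 6.3]. Unless stated otherwise, sums and counts run over a finite sparse family $\mathcal S$.

We write $\langle h\rangle_Q^w$ for averages with respect to $w\,dx$, and $M_w$ for the corresponding dyadic maximal operator. Its norm on $L^\rho(w)$ is at most $\rho'$. Infima of functions are essential infima.

For $h\ge0$ and $0<\theta<1$,
$$\sum_{P\subset R}w(P)\lesssim[w]w(R),\qquad\sum_{P\subset R}\langle h\rangle_{\theta,P}|P|\lesssim_\theta\int_Rh,\qquad\sum_{P\subset R}\langle h\rangle_P^\theta|P|\lesssim_\theta\langle h\rangle_R^\theta|R|. \tag{2.1}$$
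To see this, replace $|P|$ by $|E_P|$. Then use, respectively, the definition of $[w]$, the maximal theorem on $L^{1/\theta}$, and Kolmogorov's inequality.

Let $N_R=\sum_{P\subset R}1_P$. We have $N_R^j\le j!\sum_{P_j\subset\dots\subset P_1\subset R}1_{P_j}$. Applying the first inequality in (2.1) $j$ times gives
$$\big\langle(1+N_R/[w])^\rho\big\rangle_R^w\lesssim_\rho1\qquad(0<\rho<\infty). \tag{2.2}$$

A nonnegative sequence $(u_P)$ is *$w$-Carleson* with constant $C$ if $\sum_{P\subset R}u_P\le Cw(R)$ for all $R$. It is *weakly $w$-Carleson* with constant $C$ if
$$\#\{P\subset R:u_P>y\}\le Cw(R)/y\quad\text{for all }R\text{ and all }y>0.$$
The first property implies the second, and the second implies $u_P\le Cw(P)$.

**Lemma 4.** Let $\phi\ge0$. If $(u_P)$ is $w$-Carleson with constant $C$, then $\sum_Pu_P\inf_P\phi\le C\int\phi w$. If it is weakly $w$-Carleson with constant $C$, then
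$$\#\{P:u_P\inf_P\phi>y\}\le\frac{4C}y\int\phi w.$$

*Proof.* The maximal cubes of $\mathcal S$ with $\inf_P\phi>z$ are disjoint and lie in $\{\phi>z\}$. In the first case this gives $\sum_{\inf_P\phi>z}u_P\le Cw(\{\phi>z\})$, and we integrate in $z$.

In the second case, a counted cube with $2^i<\inf_P\phi\le2^{i+1}$ has $u_P>2^{-i-1}y$. There are at most $C2^{i+1}y^{-1}w(\{\phi>2^i\})$ such cubes. Sum over $i\in\mathbb Z$. ∎

## 3. The symbol

Assume $\|b\|_*=1$. Put $\beta_P=\langle b-b_P\rangle_{1,P}$ if $rm>1$, and $\beta_P=\langle b-b_P\rangle_{1/2,P}$ if $r=m=1$.

**Lemma 5.** Every finite sparse family $\mathcal S$ is contained in a possibly infinite sparse family $\mathcal S'$, with sparseness depending only on $\eta$ and $n$, such that
$$|b-b_Q|1_Q\lesssim\sum_{P\in\mathcal S',\,P\subset Q}\beta_P1_P\quad\text{a.e., for all }Q\in\mathcal S'.$$

*Proof.* For $rm>1$ this is [LOR1, Lemma 5.1]. For $r=m=1$ we adapt that argument, in the spirit of Lerner's local oscillation formula (see [LN]).

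Select the maximal cubes of $\mathcal S$. For each selected $P$, select as its successors the maximal dyadic cubes $P'\subsetneq P$ such that
$$P'\in\mathcal S\quad\text{or}\quad\langle|b-b_P|^{1/2}\rangle_{P'}>2\beta_P^{1/2}.$$
The family $\mathcal S'$ of all selected cubes contains $\mathcal S$. The successors of $P$ that are not in $\mathcal S$ have total measure at most $|P|/2$.

Fix $R$, and let $\Sigma$ be the sum of the measures of the selected cubes in $R$, up to a given generation. Those with no predecessor inside $R$ are disjoint. Hence $\Sigma\le|R|+\eta^{-1}|R|+\Sigma/2$, so $\mathcal S'$ is sparse.

On $P$, outside its successors, $|b-b_P|\le4\beta_P$ a.e. For a successor $P'$, the minimising property of $b_{P'}$ and the maximality of $P'$ give
$$|b_P-b_{P'}|^{1/2}\le2\langle|b-b_P|^{1/2}\rangle_{P'}\le2^{n+2}\beta_P^{1/2}.$$
Thus $|b-b_P|1_P\le C\beta_P1_P+\sum_{P'}|b-b_{P'}|1_{P'}$. Almost every point lies in finitely many selected cubes, so iteration finishes the proof. ∎

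**Lemma 6.** For every finite sparse family there are $u_P,d_P\ge0$ such that
$$\beta_P^m\lesssim U\sigma(P)^{-a_p}u_P^{a_q}d_P \tag{3.1}$$
and the following hold.

- If $q\le p$, then $(u_P)$ is $\tau$-Carleson. If $p<q$, it is weakly $\tau$-Carleson. The constants are $\lesssim1$.
- If $p\le q$, then $d_P=1$. If $q<p$, then $\sum_Pd_P^{1/|\kappa|}\lesssim1$.

*Proof.* Recall that $\nu^{m+\kappa}=\mu^{1/p}\tau^{a_q}$ and $\langle\mu\rangle_P^{1/p}\le U\langle\sigma\rangle_P^{-a_p}$. If $q<p$, put $W=(M_\nu^\#b)^t\nu$. Then $\int W=1$ and
$$\int_R|b-\langle b\rangle_R|\le\int_R\nu M^\#_\nu b=\int_R\big(\mu^{1/p}\tau^{a_q}W^{|\kappa|}\big)^{1/m}. \tag{3.2}$$

*Case 1: $rm>1$ and $p\le q$.* Let $\theta=a_q/(m-\frac1q)<1$, so that $\frac1p+\frac{a_q}\theta=m+\kappa$. By Hölder's inequality,
$$\beta_P^m\le\langle\nu\rangle_P^{m+\kappa}|P|^\kappa\le\langle\mu\rangle_P^{1/p}\langle\tau\rangle_{\theta,P}^{a_q}|P|^\kappa.$$
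Take $u_P=\langle\tau\rangle_{\theta,P}|P|$. This sequence is $\tau$-Carleson by (2.1).

*Case 2: $rm>1$ and $q<p$.* Let $\theta=a_p/(m-\frac1p)<1$, so that $\frac1p+\frac{a_q+|\kappa|}\theta=m$. By (3.2) and Hölder's inequality,
$$\beta_P^m\le\langle\mu\rangle_P^{1/p}\langle\tau\rangle_{\theta,P}^{a_q}\langle W\rangle_{\theta,P}^{|\kappa|}.$$
Take $u_P=\langle\tau\rangle_{\theta,P}|P|$ and $d_P=(\langle W\rangle_{\theta,P}|P|)^{|\kappa|}$, and use (2.1).

In the remaining cases $r=m=1$, so $a_p=1/p'$ and $a_q=1/q'$. Since $\beta_P\le\langle b-\langle b\rangle_R\rangle_{1/2,P}$, (2.1) gives
$$\sum_{P\subset R}\beta_P|P|\lesssim\int_R|b-\langle b\rangle_R|. \tag{3.3}$$

*Case 3: $r=m=1$ and $q\le p$.* Let $h=\mu^{1/p}\tau^{1/q'}W^{|\kappa|}$; factors involving $W$ are omitted if $p=q$. Then $\sum_{P\subset R}\beta_P|P|\le C\int_Rh$. Working from the smallest cubes upwards, we can choose disjoint sets $O_P\subset P$ with $C\int_{O_P}h=\beta_P|P|$. By Hölder's inequality,
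$$\beta_P|P|\lesssim\mu(P)^{1/p}\tau(O_P)^{1/q'}W(O_P)^{|\kappa|}.$$
Take $u_P=\tau(O_P)$ and $d_P=W(O_P)^{|\kappa|}$.

*Case 4: $r=m=1$ and $p<q$.* Take $u_P=(\beta_P|P|\mu(P)^{-1/p})^{q'}$. Then (3.1) holds. Put
$$\epsilon_P=\beta_P|P|\nu(P)^{-1-\kappa}\le1,\qquad v_P=\epsilon_P^{q'}\nu(P).$$

We first show that $(v_P)$ is weakly $\nu$-Carleson. Consider the cubes $P\subset R$ with $2^{j-1}<\nu(P)\le2^j$. At most $2^{1-j}\nu(R)$ of them are maximal. Inside each maximal one, their $\epsilon_P$ have sum $\lesssim1$ by (3.3). So inside each, at most $C(2^j/y)^{1/q'}$ of them have $v_P>y$, and none does unless $2^j>y$. Hence
$$\#\{P\subset R:v_P>y\}\lesssim\sum_{2^j>y}2^{-j}\nu(R)(2^j/y)^{1/q'}\lesssim\nu(R)/y.$$

Next, $(\nu/\mu)^{q'/p}=\tau/\nu$. For $P\subset R$, Jensen's inequality therefore gives
$$u_P=v_P\big(\langle\mu/\nu\rangle_P^\nu\big)^{-q'/p}\le v_P\inf_P\phi,\qquad\phi=\big(M_\nu((\tau/\nu)^{1/2}1_R)\big)^2.$$
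Since $\int\phi\,\nu\le4\tau(R)$, Lemma 4 shows that $(u_P)$ is weakly $\tau$-Carleson. ∎

## 4. Proof of Theorem 2

Normalise $b,f,g$ to have norm one. Put $F=|f|\sigma^{-1/r}$ and $G=|g|\omega^{-1/s'}$. Then $\|F\|_{L^p(\sigma)}=\|G\|_{L^{q'}(\omega)}=1$. Set
$$k=rm,\qquad X=\min([\sigma],[\tau]),\qquad\Lambda=UX^{m-1/r},\qquad r_1=\tfrac12(r+\min(p,q)),$$
and define
$$J_Q=\int\Big(\sum_{P\subset Q}\beta_P1_P\Big)^kF^r\sigma,\qquad H_Q=\Big(\frac{J_Q}{\tau(Q)}\Big)^{1/r},\qquad G_Q=\big(\langle G^{s'}\rangle_Q^\omega\big)^{1/s'}.$$
By Lemma 5 and monotone convergence, it suffices to prove, for every finite sparse family, that
$$\Sigma:=\sum_QH_QG_Q\langle\tau\rangle_Q^{1/r}\langle\omega\rangle_Q^{1/s'}|Q|\lesssim\Lambda V\Gamma. \tag{4.1}$$

Let $F_P=(\langle F^{r_1}\rangle_P^\sigma)^{1/r_1}$ and $x_P=F_P\sigma(P)^{1/p}$. Hölder's inequality gives the first estimate below. The second follows from (2.1), Lemma 4 and the maximal theorem:
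$$\sup_Px_P\le1,\qquad\sum_Px_P^p\lesssim[\sigma]. \tag{4.2}$$

### Step 1. Numbering the chain from either end

Put $\Delta_Q=(1+N_Q/[\tau])^{2k}$ and $z_P=(d_Px_P)^ru_P^{1-r/q}$. We claim that
$$J_Q\lesssim\Lambda^r\sum_{P\subset Q}z_P\inf_P\Delta_Q. \tag{4.3}$$

Since $\sum_{j\ge1}(1+j/X)^{-2}\le X$, Hölder's inequality gives, for $\xi_j\ge0$,
$$\Big(\sum_{j\ge1}\xi_j\Big)^k\le X^{k-1}\sum_{j\ge1}(1+j/X)^{2k}\xi_j^k.$$
Fix $x\in Q$, and apply this to the numbers $\beta_P$ with $x\in P\subset Q$.

If $X=[\sigma]$, number these cubes from the smallest upwards. The cube $P$ receives the number $N_P(x)$. By Hölder's inequality and (2.2),
$$\int_P(1+N_P/[\sigma])^{2k}F^r\sigma\lesssim F_P^r\sigma(P).$$

If $X=[\tau]$, number them from the largest downwards. The number of $P$ is then independent of $x\in P$ and is at most $\inf_PN_Q$.

Since $\Delta_Q\ge1$, in both cases
$$J_Q\lesssim X^{k-1}\sum_{P\subset Q}\beta_P^kF_P^r\sigma(P)\inf_P\Delta_Q.$$
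By (3.1), $\beta_P^kF_P^r\sigma(P)\lesssim U^rz_P$. This proves (4.3).

### Step 2. A maximal estimate

Let $H^*=\sup_QH_Q1_Q$. We claim that
$$\|H^*\|_{L^q(\tau)}\lesssim\Lambda[\sigma]^{1/\max(p,q)}. \tag{4.4}$$

Put $h=\sum_Pz_P\tau(P)^{-1}1_P$. By (4.3), Hölder's inequality and (2.2),
$$H_Q^r\lesssim\Lambda^r\langle\Delta_Qh\rangle_Q^\tau\lesssim\Lambda^r\big(\langle h^{r_1/r}\rangle_Q^\tau\big)^{r/r_1}.$$
As $r_1<q$, the maximal theorem reduces (4.4) to $\|h\|_{L^{q/r}(\tau)}\lesssim[\sigma]^{r/\max(p,q)}$.

Let $\rho=(q/r)'$, and take $\psi\ge0$ with $\|\psi\|_{L^\rho(\tau)}=1$. With $\tilde u_P=u_P\inf_P(M_\tau\psi)^\rho$,
$$\int h\psi\,\tau=\sum_Pz_P\langle\psi\rangle_P^\tau\le\sum_P(d_Px_P)^r\,\tilde u_P^{\,1-r/q}.$$

If $q\le p$, then $\sum_P\tilde u_P\lesssim1$ by Lemma 4. By Hölder's inequality, Lemma 6 and (4.2), the last sum is
$$\lesssim\|(d_Px_P)\|_{\ell^q}^r\lesssim\|(x_P)\|_{\ell^p}^r\lesssim[\sigma]^{r/p}.$$

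If $p<q$, Lemma 4 shows that the $j$-th largest $\tilde u_P$ is $\lesssim1/j$. By (4.2), the $j$-th largest $x_P$ is $\lesssim\min(1,[\sigma]/j)^{1/p}$. By the rearrangement inequality, the sum is
$$\lesssim\sum_{j\ge1}\min(1,[\sigma]/j)^{r/p}j^{r/q-1}\lesssim[\sigma]^{r/q}.$$
This proves (4.4).

### Step 3. A second estimate when $p<q$

Let $p<q$. Suppose $\mathcal F\subset\mathcal S$ satisfies $\tau(R')\le\tau(R)/2$ whenever $R'\subsetneq R$ both belong to $\mathcal F$. We claim that
$$\sum_{R\in\mathcal F}\big(H_R\tau(R)^{1/q}\big)^p\lesssim\Lambda^p[\sigma]. \tag{4.5}$$

Fix $R$. Put $\epsilon=r\kappa/3$, and $\vartheta_P=u_P/\tau(R)$ for $P\subset R$. The weak Carleson property gives $\vartheta_P\lesssim\tau(P)/\tau(R)$. It also gives $\sum_{P\subset R}\vartheta_P^\rho\lesssim_\rho1$ for every $\rho>1$.

By (2.2), $(\inf_P\Delta_R)^{1/\epsilon}\tau(P)\lesssim\tau(R)$. Hence $\vartheta_P^\epsilon\inf_P\Delta_R\lesssim1$. Now (4.3) and Hölder's inequality give
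$$\big(H_R\tau(R)^{1/q}\big)^r\lesssim\Lambda^r\sum_{P\subset R}x_P^r\vartheta_P^\epsilon\,\vartheta_P^{1-r/p+\epsilon}\lesssim\Lambda^r\Big(\sum_{P\subset R}x_P^p\Big(\frac{\tau(P)}{\tau(R)}\Big)^{\epsilon p/r}\Big)^{r/p}.$$
Raise this to the power $p/r$ and sum over $R\in\mathcal F$. For fixed $P$, the sum over $R\supset P$ is bounded by a geometric series. So (4.2) gives (4.5).

### Step 4. A packing estimate

For every cube $R$,
$$\sum_{Q\subset R}\langle\tau\rangle_Q^{1/r}\langle\omega\rangle_Q^{1/s'}|Q|\lesssim V\tau(R)^{1/q}\omega(R)^{1/q'}. \tag{4.6}$$

We sort the cubes by their local characteristic, as in [LPR]. With $V_Q=\langle\tau\rangle_Q^{a_q}\langle\omega\rangle_Q^c$, the summand equals $V_Q\langle\tau\rangle_Q^{1/q}\langle\omega\rangle_Q^{1/q'}|Q|$. For $j\ge0$, let $\mathcal S_j$ consist of the $Q\subset R$ in $\mathcal S$ with $2^{-j-1}V<V_Q\le2^{-j}V$.

Let $R'$ be maximal in $\mathcal S_j$. Put $\phi=\tau/\langle\tau\rangle_{R'}+\omega/\langle\omega\rangle_{R'}$, $\epsilon=\min(\frac1q,\frac1{q'})$ and $\theta=1-\epsilon(a_q+c)\in(0,1)$. For $Q\in\mathcal S_j$ inside $R'$,
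$$\frac{\langle\tau\rangle_Q^{1/q}\langle\omega\rangle_Q^{1/q'}}{\langle\tau\rangle_{R'}^{1/q}\langle\omega\rangle_{R'}^{1/q'}}=\Big(\frac{V_Q}{V_{R'}}\Big)^\epsilon\Big(\frac{\langle\tau\rangle_Q}{\langle\tau\rangle_{R'}}\Big)^{\frac1q-\epsilon a_q}\Big(\frac{\langle\omega\rangle_Q}{\langle\omega\rangle_{R'}}\Big)^{\frac1{q'}-\epsilon c}\le2\langle\phi\rangle_Q^\theta.$$
By (2.1), these cubes contribute $\lesssim2^{-j}V\tau(R')^{1/q}\omega(R')^{1/q'}$. Sum over the disjoint cubes $R'$ by Hölder's inequality, and then over $j$. This proves (4.6).

### Step 5. Stopping cubes

We use parallel stopping cubes (see [H]). Let $\mathcal F$ contain the maximal cubes of $\mathcal S$ and, with each $R\in\mathcal F$, the maximal cubes $Q\subset R$ of $\mathcal S$ with $H_Q>2H_R$. Define $\mathcal G$ in the same way from $G_Q$.

Let $G^*=\sup_QG_Q1_Q$. Since $s'<q'$, we have $\|G^*\|_{L^{q'}(\omega)}\lesssim1$. Geometric growth along the stopping cubes gives
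$$\sum_{R\in\mathcal F}H_R^q\tau(R)\lesssim\|H^*\|_{L^q(\tau)}^q,\qquad\sum_{R\in\mathcal G}G_R^{q'}\omega(R)\lesssim1. \tag{4.7}$$

Group the cubes $Q$ in (4.1) by the smallest $R\in\mathcal F\cup\mathcal G$ containing them. If $R\in\mathcal G$, then $G_Q\le2G_R$ and $H_Q\le2\inf_RH^*$. The symmetric statement holds if $R\in\mathcal F$. By (4.6), $\Sigma\lesssim V(\Sigma_1+\Sigma_2)$, where
$$\Sigma_1=\sum_{R\in\mathcal G}(\inf_RH^*)\tau(R)^{1/q}G_R\,\omega(R)^{1/q'},\qquad\Sigma_2=\sum_{R\in\mathcal F}H_R\tau(R)^{1/q}y_R,$$
and $y_R=(\inf_RG^*)\,\omega(R)^{1/q'}$.

By (2.1) and Lemma 4,
$$\sum_R(\inf_RH^*)^q\tau(R)\lesssim[\tau]\|H^*\|_{L^q(\tau)}^q,\qquad\sum_Ry_R^{q'}\lesssim[\omega].$$
Hölder's inequality, (4.7) and (4.4) now give
$$\Sigma_1\lesssim\Lambda[\sigma]^{1/\max(p,q)}[\tau]^{1/q},\qquad\Sigma_2\lesssim\Lambda[\sigma]^{1/\max(p,q)}[\omega]^{1/q'}.$$

For $p<q$ we need one more bound on $\Sigma_2$. If $R'\subsetneq R$ belong to $\mathcal F$, then $J_{R'}\le J_R$ and $H_{R'}>2H_R$. Hence $\tau(R')\le\tau(R)/2$, and (4.5) applies. Also $y_R\lesssim1$ and $p'>q'$, so $\sum_Ry_R^{p'}\lesssim[\omega]$. Therefore
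$$\Sigma_2\lesssim\Lambda[\sigma]^{1/p}[\omega]^{1/p'}.$$
This proves (4.1) and Theorem 2. ∎

**Remark 7.** Let $m\ge2$, $p=q$ and $1<r_0<p<s_0$. The constants above are uniform for $r\in[1,r_0]$ and $s\in[s_0,\infty]$. Indeed, the two exponents $\theta$ stay in a compact subset of $(0,1)$, the power $k$ stays bounded, and $r_1/r$, $p/r_1$, $p'/s'$ stay away from $1$.

## 5. Upper bounds for operators

**Proof of Theorem 1(a).** We use convex body domination [NPTV, Section 3.2], combined with the three lattice theorem [LN]. For compactly supported $\vec f\in L^1(\mathbb R^n;\mathbb R^d)$ there are $3^n$ sparse dyadic families $\mathcal S_i$ such that, for a.e. $x$ and every linear functional $\ell$,
$$|\ell(T\vec f(x))|\lesssim_d\sum_i\sum_{Q\in\mathcal S_i}\langle|\ell(\vec f)|\rangle_Q1_Q(x).$$
Complex data are handled through real and imaginary parts.

Following an idea in [IPT], apply this to $\vec f=(f,bf,\dots,b^mf)$. This vector is integrable, because Theorem 2 for a single cube gives $b\in L^m_{\rm loc}$. Choose $\ell$ so that $\ell(\vec f(y))=(b(x)-b(y))^mf(y)$. Since
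$$|b(x)-b(y)|^m\lesssim|b(x)-b_Q|^m+|b(y)-b_Q|^m,$$
the integral $\int|T_b^mf||g|$ is dominated by $3^n$ sums of the form $\mathcal B_{1,\infty}(f,g)+\mathcal B_{1,\infty}(g,f)$.

Put $A'=A^{1/(p-1)}$ and $B'=B^{1/(q-1)}$. By Theorem 2 and (1.4), the first form has constant
$$\lesssim\Psi(A',B')+\min(A',B')^{m-1}\Xi,\qquad\Xi=\min\big(A'^{\,1-\kappa_+}B,\ A'B^{1-\kappa_+}\big). \tag{5.1}$$
For the second form, replace $(p,q,\mu,\lambda)$ by $(q',p',\lambda^{1-q'},\mu^{1-p'})$. This preserves $\kappa$, $\nu$ and $\|b\|_*$. It gives the constant $\Psi(B,A)+\min(A,B)^{m-1}\Xi$.

It remains to absorb the two terms containing $\Xi$.

- If $p,q\le2$, then $A\le A'$ and $B\le B'$. Both terms are at most $\Psi(A',B')$.
- If $p,q\ge2$, then $A'\le A$ and $B'\le B$. Both terms are at most $\Psi(B,A)$.
- If $q\le2\le p$, then $B\le B'$ and $A'\le A$. The first term is at most $\Psi(A',B')$, and the second is at most $\Psi(B,A)$. ∎

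Now let $T$ be sublinear. Suppose that for all $1<r<2<s<\infty$ and all bounded, compactly supported $f,g$, the integral $\int|T_b^mf||g|$ is at most $\psi(r',s)$ times a sum of $3^n$ expressions $\mathcal B_{r,s}(f,g)+\mathcal B_{s',r'}(g,f)$.

By [LLO, Theorem 3.2 and Examples 6.4–6.6], this holds with $\psi\approx s$ for rough homogeneous singular integrals with bounded, mean-zero angular part, and for the critical Bochner–Riesz operator. For maximal rough singular integrals it holds with $\psi\approx r'+s\log r'$. The next result improves [LLO, Theorem 6.2] and those examples.

**Corollary 8.** Let $T$ be as above, $m\ge2$, $A=[\mu]_{A_p}$, $B=[\lambda]_{A_p}$ and $Y=\max(A,B)$. For a suitable $C=C(n,p)$,
$$\|T_b^m\|_{L^p(\mu)\to L^p(\lambda)}\lesssim\psi\big(CY^{\frac1{p-1}},CY\big)\big(AB\min(A,B)^{m-1}\big)^\gamma\|b\|_*^m.$$

*Proof.* As in [LLO], take $r'=CY^{1/(p-1)}$ and $s=CY$ with $C$ large. The sharp reverse Hölder inequality [HP] states that $\langle w\rangle_{1+\epsilon,Q}\le2\langle w\rangle_Q$ for $\epsilon\le c_n/[w]$. Applied to $\mu^{1-p'}$, $\lambda^{1-p'}$ and $\lambda$, it gives $U^p\lesssim A$ and $V^p\lesssim B$.

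The exponents in (1.5) differ from their values at $(r,s)=(1,\infty)$ by $O(1/r'+1/s)$, and $Y^{1/r'+1/s}\lesssim1$. With Remark 7, this bounds the first form. The second is symmetric. ∎

## 6. Lower bounds

We work on $\mathbb R$. Suppose $w$ is even, nonincreasing on $(0,\infty)$, and $\int_0^xw\le Kxw(x)$ for $x>0$. Then for every interval $I$,
$$\langle w\rangle_I\le4K\inf_Iw. \tag{6.1}$$
Indeed, if $0<x\in I$, then either $I\subset(x/2,\infty)$ or $|I|\ge x/2$. In both cases $\langle w\rangle_I\le\frac4x\int_0^xw$.

### 6.1. The first example

Let $K,L\ge1$ and $X=\min(K,L)$. Define $\mu,\lambda$ through
$$\sigma(x)=|x|^{1/K-1},\qquad\tau(x)=\begin{cases}(L/X)|x|^{1/X-1},&|x|\le1,\\ |x|^{1/L-1},&|x|>1.\end{cases}$$
By (6.1), $U\lesssim K^{a_p}$ and $V\lesssim L^{a_q}$.

Let $z=e^{-K}$ if $K\le L$, and $z=1$ otherwise. Put $Z=(z,ze^K)$ and $\alpha=\kappa/m\in(-1,1)$. Define
$$b(x)=\int_0^{|x|}1_Z(y)\varphi(y)\frac{dy}y,\qquad\varphi=y^\alpha\nu^{1+\alpha}=\big((y\sigma)^{-a_p}(y\tau)^{a_q}\big)^{1/m}.$$
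This function is bounded, even, and nondecreasing on $(0,\infty)$.

**The norm of $b$.** We claim that
$$\|b\|_*^m\lesssim K^{\kappa_+-\kappa}. \tag{6.2}$$
By symmetry, consider an interval $I$ whose positive part $(x_0,x_1)$ is at least as long as its negative part. Then
$$\int_I|b-\langle b\rangle_I|\le4\int_{x_0}^{x_1}(b(x_1)-b)=4\int_{x_0}^{x_1}1_Z(y)\frac{y-x_0}y\,(y\nu(y))^\alpha\nu(y)\,dy.$$

If $\alpha\ge0$, the integrand is at most $1_Z(y)((y-x_0)\nu(y))^\alpha\nu(y)$. For $y\in Z$ we have $\nu\approx\nu(y)$ on $[y/2,y]$, so $(y-x_0)\nu(y)\lesssim\nu(I)$. Hence $\|b\|_*\lesssim1$.

If $\alpha<0$, then $M^\#_\nu b$ is at most four times the uncentred $\nu$-maximal function of $h(y)=1_Z(|y|)(|y|\nu(y))^\alpha$. On the line, that maximal operator is bounded on $L^t(\nu)$ independently of $\nu$. Since $\alpha t=-1$, we have $\int h^t\nu=2K$. This proves (6.2).

**The size of $b$.** Put
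$$\Theta=\Big(\int_z^\infty(b^mx^{-1/r})^q\lambda\,dx\Big)^{1/q}=\Big(\int_z^\infty b^{mq}(x\tau)^{-qa_q}\frac{dx}x\Big)^{1/q}.$$
Note that $y\sigma(y)\approx1$ on $Z$.

If $K\le L$, then $y\tau(y)\approx L/K$ on $Z$. Thus $b^m\approx K^m(L/K)^{a_q}$ on $(1,\infty)$. Integrating over this half-line gives $\Theta\gtrsim K^{m-a_q}L^{1/r}$.

If $K>L$, then $\varphi(y)\approx y^{a_q/(mL)}$ on $Z$. For $e^{K/2}<x<e^K$, integration over $xe^{-L/2}<y<x$ gives $b(x)^m\gtrsim L^m(x\tau(x))^{a_q}$. Hence $\Theta\gtrsim L^mK^{1/q}$.

In both cases, (6.2) gives
$$K^{a_p}\Theta\gtrsim K^{\frac1r-\kappa_+}L^{\frac1r}X^{m-\frac1r}\|b\|_*^m. \tag{6.3}$$

Finally, take $f=\sigma^{1/r}1_{(0,z)}$. Then $\|f\|_{L^p(\mu)}^p=\int f^r\approx K$, and $b=0$ on the support of $f$.

**Proof of Theorem 1(b).** Let $r=1$, $s=\infty$, $K=A^{1/(p-1)}$ and $L=B^{1/(q-1)}$. Then $[\mu]_{A_p}\lesssim A$ and $[\lambda]_{A_q}\lesssim B$. For $x>z$,
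$$\mathcal H_b^mf(x)=\frac{b(x)^m}\pi\int_0^z\frac{f(y)}{x-y}\,dy\gtrsim\frac{Kb(x)^m}x.$$
The kernel is positive here, so $f$ may be replaced by a large bounded truncation. By (6.3), the operator norm is $\gtrsim\Psi(K,L)\|b\|_*^m$.

The adjoint of $\mathcal H_b^m$ is $\pm\mathcal H_b^m$. The same construction for the exponents $(q',p')$, with $(K,L)=(B,A)$, therefore gives the lower bound $\Psi(B,A)\|b\|_*^m$. Choose the better of the two examples. ∎

**Proof of Theorem 3(a).** The hypothesis is equivalent to $\frac1{cq'}\le\frac1{qa_q}$. By (1.4), $[\omega]^{1/q'}\lesssim L^{1/q}$, and the upper bound follows from Theorem 2.

For the lower bound, take $\mathcal S=\{[0,2^j):j\in\mathbb Z\}$. Given $x>z$, choose $Q\in\mathcal S$ with $2x\le|Q|<4x$. Then $b_Q\ge b(x)/2$, so
$$\langle|b-b_Q|^mf\rangle_{r,Q}\gtrsim b(x)^m(K/x)^{1/r}.$$
Since $\langle g\rangle_{s',Q}|Q|\ge\int_Q|g|$, it follows that
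$$\mathcal B_{r,s}(f,g)\gtrsim K^{1/r}\int_z^\infty b^mx^{-1/r}|g|\,dx.$$
Take the supremum over normalised $g$ and use (6.3). ∎

### 6.2. The second example

Let $p=q$, $a=a_p$, $K\ge4$ and $N\in\mathbb N$. We construct weights with
$$U\lesssim K^a,\qquad V\lesssim K^a+N^c,\qquad\mathcal N\gtrsim K^mN^{1/s'}. \tag{6.4}$$

For $1\le j\le N$ let $I_j=\{x:|x-4^j|<4^j/K\}$. Put $\ell(x)=\log\frac{4^j}{K|x-4^j|}$ on $I_j$, and $\ell=0$ elsewhere. Define
$$\sigma=e^{(1-1/K)\ell},\qquad w=|x|^{1/N-1},\qquad\mu^{1/p}=\sigma^{-a},\qquad\lambda^{1/p}=\sigma^{-a}w^c.$$
Then $\nu=w^{-c/m}$, $\tau=\sigma w^{-c/a}$, $\omega\le w$ and $\mu\le1$. Direct integration gives
$$\sigma(I_j\cap\{\ell>y\})=2\cdot4^je^{-y/K}\qquad(y\ge0). \tag{6.5}$$
Let $b=\sum_j\nu(4^j)\,\ell\,1_{I_j}$. We check the characteristics and the oscillation of $b$ on two kinds of intervals.

Suppose $\operatorname{dist}(I,0)\ge|I|$. Then $I$ meets at most one $I_j$, and $w,\nu$ are comparable to constants on $I$. By (6.1), applied to $\max(1,|x|^{1/K-1})$ and rescaled, $\langle\sigma\rangle_I\lesssim K\inf_I\sigma$. So the products defining $U$ and $V$ are $\lesssim K^a$ on $I$. Since $\log_+(1/|x|)\in\mathrm{BMO}$, we also have $\int_I|b-\langle b\rangle_I|\lesssim\nu(I)$.

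Otherwise $I\subset(-2|I|,2|I|)$, and (6.5) gives $\langle\sigma\rangle_I\lesssim1$. Consequently $\langle\tau\rangle_I\lesssim w(|I|)^{-c/a}$. Also $\langle\omega\rangle_I\lesssim Nw(|I|)$ and $\int_I|b|\lesssim|I|\,\nu(|I|)\lesssim\nu(I)$.

This proves the first two bounds in (6.4), and $\|b\|_*\lesssim1$.

Now take
$$Q_j=[0,2\cdot4^j),\qquad f=\sum_{j=1}^N4^{-j/p}\sigma^{1/r}1_{I_j},\qquad g=w^{1/s'}1_{(0,1)}.$$
Then $\|f\|_{L^p(\mu)}^p=2N$ and $\|g\|_{L^{p'}(\lambda^{1-p'})}^{p'}=N$.

We have $0\le b_{Q_j}\le\nu(4^j)$, while $b>K\nu(4^j)$ on $I_j\cap\{\ell>K\}$. Moreover $\nu(4^j)^m\approx4^{jc}$ for $j\le N$. By (6.5),
$$\langle|b-b_{Q_j}|^mf\rangle_{r,Q_j}\gtrsim K^m4^{-j/s},\qquad\langle g\rangle_{s',Q_j}|Q_j|\approx N^{1/s'}4^{j/s}.$$
Summing over $j\le N$ gives $\mathcal B_{r,s}(f,g)\gtrsim K^mN^{1+1/s'}$. This proves (6.4).

**Proof of Theorem 3(b).** Sufficiency follows from (1.5) and $B\le D$.

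For necessity, prescribe sizes $A,D\ge1$, up to constants. The lower bound in Section 6.1 did not use the hypothesis of part (a). It gives weights with
$$\mathcal N\gtrsim\big(AD\min(A,D)^{rm-1}\big)^{\frac1{p-r}}.$$
If $A\le D$, then (6.4) gives weights with $\mathcal N\gtrsim A^{\frac{rm}{p-r}}D^{\frac{s-1}{s-p}}$. Take in turn $D=1$, $A=1$ and $A=D$, and let the free parameter tend to infinity. This yields the three conditions. ∎

## References

- [B] S. Bloom, *A commutator theorem and weighted BMO*, Trans. Amer. Math. Soc. 292 (1985).
- [CPP] D. Chung, M. C. Pereyra, C. Pérez, *Sharp bounds for general commutators on weighted Lebesgue spaces*, Trans. Amer. Math. Soc. 364 (2012).
- [HLS] T. Hänninen, E. Lorist, J. Sinko, *Weighted $L^p\to L^q$-boundedness of commutators and paraproducts in the Bloom setting*, arXiv:2303.14855.
- [H] T. Hytönen, *The $A_2$ theorem: remarks and complements*, Contemp. Math. 612 (2014).
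- [HOS] T. Hytönen, T. Oikari, J. Sinko, *Fractional Bloom boundedness and compactness of commutators*, arXiv:2207.01385.
- [HP] T. Hytönen, C. Pérez, *Sharp weighted bounds involving $A_\infty$*, Anal. PDE 6 (2013).
- [IPT] J. Isralowitz, S. Pott, S. Treil, *Commutators in the two scalar and matrix weighted setting*, J. Lond. Math. Soc. 106 (2022).
- [LPR] M. Lacey, S. Petermichl, M. C. Reguera, *Sharp $A_2$ inequality for Haar shift operators*, Math. Ann. 348 (2010).
- [LL] A. Laukkarinen, E. Lorist, *Sparse domination implies convex body domination*, arXiv:2608.24802.
- [LLO] A. Lerner, E. Lorist, S. Ombrosi, *Bloom weighted bounds for sparse forms associated to commutators*, Math. Z. (2024). Numbering follows arXiv:2306.17569.
- [LN] A. Lerner, F. Nazarov, *Intuitive dyadic calculus: the basics*, Expo. Math. 37 (2019).
- [LOR1] A. Lerner, S. Ombrosi, I. Rivera-Ríos, *On pointwise and weighted estimates for commutators of Calderón–Zygmund operators*, Adv. Math. 319 (2017).
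- [LOR2] A. Lerner, S. Ombrosi, I. Rivera-Ríos, *Commutators of singular integrals revisited*, Bull. Lond. Math. Soc. 51 (2019).
- [Li] K. Li, *Multilinear commutators in the two-weight setting*, Bull. Lond. Math. Soc. 54 (2022).
- [NPTV] F. Nazarov, S. Petermichl, S. Treil, A. Volberg, *Convex body domination and weighted estimates with matrix weights*, Adv. Math. 318 (2017); arXiv:1701.01907.
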